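\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fg}{F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\title[Higman's Theorem for Skew Braces and Solutions]{Higman's Embedding Theorem for Skew Braces and Solutions of the Yang--Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T25; Secondary 20F10, 20E06, 08B20}
\keywords{Yang--Baxter Equation, solution, skew brace, finite presentation, Word Problem}

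\begin{document}

\begin{abstract}
We prove Higman's embedding theorem for skew braces, for braces, and for set-theoretic solutions of the Yang--Baxter Equation: a finitely generated object embeds in a finitely presented one if and only if it is recursively presented. In particular, a single skew brace with one generator and finitely many relations contains every finite skew brace and the structure skew brace of every finite solution. For involutive solutions the theorem turns out to be false, already at multipermutation level $2$.

The proofs rest on a procedure that completes any free affine action to a skew brace. The same procedure describes the free solution. We also settle the conjecture of Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen that the laws of a class of solutions are determined by its finite members. It holds for the class of all solutions and for that of all involutive solutions, but fails for a finitely based class of involutive solutions.
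\end{abstract}

\maketitle

\section{Introduction}

A presentation is the most economical way of specifying an infinite algebraic structure, and one would like to know how much a finite presentation can express. For groups the answer was given by Higman \cite{Higman} in 1961: a finitely generated group lies in a finitely presented group exactly when its relations can be listed by an algorithm. The unsolvability of the Word Problem and the existence of a universal finitely presented group both follow. Analogues were later found for semigroups \cite{Murskii} and for associative rings \cite{Belyaev}.

\medskip

This paper is concerned with the same question for non-degenerate set-theoretic solutions of the Yang--Baxter Equation (\emph{solutions}, for short) \cite{ESS,Soloviev}, and for the structures that govern them, namely Rump's braces \cite{Rump07} and the skew braces of Guarnieri and Vendramin \cite{GV}. Presentations of skew braces were introduced by Trombetti \cite{Trombetti}, who showed that the structure skew brace of a finite solution is finitely presented. Free objects exist for general reasons (see \cite{ACM}), and free skew braces were constructed in \cite{Orza}, but it has been hard to compute in them.

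The work closest to ours is that of Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen \cite{JLPTV}. They describe the free right nilpotent skew braces of each class, prove that these are residually finite, and solve the Word Problem for the associated injective solutions. They also point out that the study of presentations is held back by the lack of such a description in general, and that even a single generator causes serious difficulties.

Our main result says exactly what finite presentations can express. Throughout, a brace is a skew brace of abelian type, and presentations are taken in the class under discussion.

\bigskip

\noindent{\bf Theorem A}\;(see Theorems \ref{higskew}, \ref{higbrace} and \ref{higsol})\\
{\it Every recursively presented skew brace \textnormal(resp.\ brace\textnormal) embeds in a finitely presented skew brace \textnormal(resp.\ brace\textnormal) on one generator. Every finitely generated recursively presented solution embeds in a finitely presented solution.}

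\bigskip

The converse, for finitely generated subobjects, holds trivially. Theorem A has the following consequences, both for skew braces and for braces (see Section \ref{secword}).
\begin{itemize}
\item[(1)] There is a finitely presented object on one generator which contains all recursively presented objects, and so all finite ones. Its Word Problem is unsolvable.

\smallskip

\item[(2)] A finitely generated object $B$ has a solvable Word Problem if and only if it lies in a finitely presented object all of whose proper ideals meet $B$ trivially.

\smallskip

\item[(3)] No algorithm decides whether a finitely presented object is zero, finite, two-sided, right nilpotent, or residually finite.
\end{itemize}

\smallskip

Involutive solutions are to braces what solutions are to skew braces, so one would expect Theorem A to cover them too. It does not.

\bigskip

\noindent{\bf Theorem B}\;(see Theorem \ref{nohig})\\
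{\it There is a one-generated recursively presented involutive solution of multipermutation level $2$ which embeds in no finitely presented involutive solution.}

\bigskip

Higman's proof cannot simply be repeated for skew braces, because it relies on amalgamated products, and amalgams of skew braces may collapse (see Example \ref{noamalgam}). We work instead with groups acting affinely and freely, but not necessarily transitively, on another group. Theorem \ref{adjoin} tells when a partial affine map can be adjoined to such an action without losing freeness, and it follows that every such action has a universal completion to a skew brace.

The completion also gives an explicit form of the free solution. This solution is not injective, which answers a question in \cite[Section 3.1]{JLPTV} (see Theorem \ref{freesol}). Conjecture $(\star)$ of \cite{JLPTV} asserts that a law which holds in the finite members of a given category of solutions holds in all its members. We obtain the following answer.

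\bigskip

\noindent{\bf Theorem C}\;(see Theorems \ref{startrue} and \ref{starfalse})\\
{\it Conjecture $(\star)$ holds for the class of all solutions and for the class of all involutive solutions. It fails for a class of involutive solutions of multipermutation level at most $2$ which is defined by finitely many laws.}

\bigskip

Several ideas are borrowed. Reaching sharp transitivity by adjoining free letters is in the spirit of \cite{RST}. The passage from skew braces to factorised groups is familiar from \cite{SV,BG,BEPP}. The first step of Lemma \ref{resfin} adapts an argument from \cite[Section 5.1]{JLPTV}, the solutions in Example \ref{leveltwo} are of the kind studied in \cite{JP}, and consequences (2) and (3) follow the patterns of \cite{Neumann} and \cite{Rabin}. The one deep result we use is Higman's theorem for groups, in the form given by Olshanskii and Sapir \cite{OS}.

\section{Preliminaries}

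A \emph{solution} is a set $Y$ with a bijection $r(x,y)=(\lambda_x(y),\rho_y(x))$ of $Y^2$ that satisfies the braid relation and for which all $\lambda_x$ and $\rho_y$ are bijective. It is \emph{involutive} if $r^2=\id$. The permutations
\[
\sigma_y(x)=\lambda_y\big(\rho_{\lambda_x^{-1}(y)}(x)\big)
\]
make $Y$ a rack, and $r$ is determined by $\lambda$ and $\sigma$. The solution is involutive exactly when every $\sigma_y$ is the identity.

A \emph{skew brace} is a set with two group structures such that $a\circ(b+c)=a\circ b-a+a\circ c$. We write $\lambda_a(b)=-a+a\circ b$ and $a*b=\lambda_a(b)-b$, and $\bar a$ is the multiplicative inverse of $a$. A $\lambda$-invariant normal subgroup $I$ of $(B,+)$ is an ideal if and only if $I*B\subseteq I$. The \emph{structure skew brace} $G(Y)$ of a solution $Y$ has groups
\[
\langle Y\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\rangle\quad\text{and}\quad\langle Y\mid x+y=y+\sigma_y(x)\rangle .
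\]
Every morphism from $Y$ to the solution associated with a skew brace $B$ extends uniquely to a homomorphism $G(Y)\to B$. If $Y$ is involutive, then $G(Y)$ is a brace whose additive group is free abelian on $Y$. Skew braces, braces, solutions and involutive solutions form four varieties. We refer to \cite[Sections 2 and 3]{JLPTV} for this background.

An algebra is \emph{recursively presented} if it has a presentation with finitely or countably many generators and a recursively enumerable set of relations. Equivalently, its elements can be named by integers in such a way that the operations are computable and equality is recursively enumerable.

\begin{defn}
A \emph{frame} $(G,A)$ consists of a group $G$, a group $(A,+)$ on which $G$ acts by automorphisms $\lambda_g$, and a map $\pi\colon G\to A$ such that $\pi(gh)=\pi(g)+\lambda_g\pi(h)$. Its \emph{affine action} is
\[
g\cdot a=\pi(g)+\lambda_g(a).
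\]
The frame is \emph{semiregular} if this action is free, and \emph{regular} if it is also transitive. A \emph{morphism of frames} is a pair of homomorphisms compatible with $\lambda$ and $\pi$.
\end{defn}

Regular frames are the same thing as skew braces, once $G$ is identified with $A$ through $\pi$ (see \cite{GV}). To treat skew braces and braces together, we let $\V$ be either the class of all groups or that of abelian groups, and we say that $(G,A)$ is \emph{in $\V$} if $A\in\V$. Free groups and (amalgamated) free products of additive groups are always formed in $\V$, and $\Fg(X)$ is the free group of $\V$ on $X$.

With a frame we associate the group $\Gamma=A\rtimes G$, written multiplicatively, and the homomorphisms $s,t\colon G\to\Gamma$ given by $s(g)=(0,g)$ and $t(g)=(\pi(g),g)$. Thus $g\cdot a=t(g)\,a\,s(g)^{-1}$. Put $S=s(G)$ and $T=t(G)$. Call two subgroups \emph{disjoint} if no non-trivial element of one is conjugate to an element of the other. Since $\Gamma=AS$, the frame is semiregular if and only if $S$ and $T$ are disjoint in $\Gamma$.

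A \emph{crossed set} over a frame is a $\Gamma$-set $Y$ with a map $m\colon Y\to A$ such that $m(\gamma y)=\gamma\,m(y)\gamma^{-1}$. If the frame is regular, we put $[y]=\pi^{-1}(m(y))$. The next lemma is a form of results of Soloviev \cite{Soloviev} and Bachiller \cite{Bachiller}.

\begin{lem}\label{crossed}
\textnormal{(1)} A crossed set $W$ over a skew brace $B$ is a solution with
\[
\lambda_x(y)=s[x]\,y\quad\text{and}\quad\sigma_y(x)=m(y)^{-1}x .
\]
\textnormal{(2)} Every solution $Y$ arises in this way from a crossed set over $G(Y)$, where $m$ is the canonical map. Every morphism of solutions $Y\to W$ induces a homomorphism $G(Y)\to B$ along which it is equivariant.
\end{lem}
\begin{proof}
(1) The formulas say that $r(x,y)=(u,v)$ if and only if $u=s[x]y$ and $x=t[u]v$. Hence $r$ and the maps $\lambda_x$ are bijective. Both $\pi([x][y])$ and $\pi([u][v])$ equal $m(x)+m(u)$, so $[x][y]=[u][v]$. The map $\partial(x)=t[x]^{-1}x$ is bijective: its inverse sends $z$ to $t(g)z$, where $\pi(g^{-1})=-m(z)$. As $\partial(v)=t[y]^{-1}\partial(x)$, the maps $\rho_y$ are bijective. Finally, the bijection $(x,y,z)\mapsto(x,s[x]y,s([x][y])z)$ turns $r\times\id$ and $\id\times r$ into the corresponding maps for $(x,u)\mapsto(u,m(u)^{-1}x)$. These satisfy the braid relation because $m$ is equivariant.

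(2) The two groups of $G(Y)$ act on $Y$ through $x\mapsto\lambda_x$ and $x\mapsto\sigma_x^{-1}$, and the identity $\lambda_x\sigma_y=\sigma_{\lambda_x(y)}\lambda_x$ combines these actions into an action of $\Gamma$. The proof of (1) shows that $m\colon W\to B$ is a morphism of solutions, which gives $G(Y)\to B$. Equivariance holds for the elements $s[y]$ and $m(y)$, and these generate $\Gamma$.
\end{proof}

The following family will provide both of our counterexamples.

\begin{exa}\label{leveltwo}
Let $C$ be a non-zero abelian group generated by elements $c_n$ ($n\in\Z$), with $c_0=0$. On $Y(C)=C\times\Z$ define
\[
\tau_{(a,i)}(b,j)=(b+c_{j-i},\,j+1).
\]
Then $\tau_{\tau_x(y)}\tau_x=\tau_{\tau_y(x)}\tau_y$, and the diagonal map $q(x)=\tau_x(x)$ is the bijection $(a,i)\mapsto(a,i+1)$. By \cite{Rump05}, $Y(C)$ is an involutive solution with $\lambda_x=\tau_x^{-1}$. It has multipermutation level $2$, since $\tau_{(a,i)}$ depends only on $i$. Put $y=(0,0)$ and $y_n=\lambda_y^{n}(y)$. The permutation $\lambda_y\lambda_{y_n}^{-1}$ sends $(b,0)$ to $(b+c_n,0)$, and it follows that $y$ generates $Y(C)$.
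\end{exa}

\section{Completing frames to skew braces}

In this section we develop a substitute for amalgamated products and HNN extensions. We first show that one is needed.

\begin{exa}\label{noamalgam}
Let $B_0$ be the $\mathbb F_p$-algebra with basis $k_1,k_2$ and zero product. For $i=1,2$, let $B_i$ be obtained by adding a basis element $a_i$, the only non-zero product of basis elements being $k_{3-i}a_i=k_i$. These nilpotent algebras are braces. Suppose that $B_1$ and $B_2$ map to a skew brace compatibly on $B_0$, and put $g=k_1+k_2$ and $a=-a_1-a_2$ there. Then $\lambda_g(a)=-g+a$, so $g\circ a=a$ and $g=0$. Hence no skew brace contains the amalgam of $B_1$ and $B_2$ over $B_0$.
\end{exa}

\subsection{Adjoining a partial affine map}

Let $(G,A)$ be a semiregular frame in $\V$. Let $D$ be a subgroup of $A$, let $\alpha\colon D\to A$ be an injective homomorphism, and let $a\in A$. Put $\varphi(d)=a+\alpha(d)$ for $d\in D$. Let $\Delta$ be the graph whose vertices are the orbits of the affine action, with one edge from $G\cdot d$ to $G\cdot\varphi(d)$ for each $d\in D$.

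Let $G'=G*\langle f\rangle$, with $f$ of infinite order. Its Bass--Serre tree $\mathcal T$ has vertex set $G'/G$ and edge set $G'$, the edge $w$ joining $wG$ to $wfG$ (see \cite{Serre}). Let $A'$ be the group of $\V$ generated by copies $\lambda_w(A)$ of $A$, for $w\in G'$, subject to
\[
\lambda_{wg}(b)=\lambda_w(\lambda_g(b)),\qquad\lambda_{wf}(d)=\lambda_w(\alpha(d))\qquad(g\in G,\ b\in A,\ d\in D).
\]
This is the tree product over $\mathcal T$ of the vertex groups $A_{wG}=\lambda_w(A)$, the group of the edge $e=w$ being $A_e=\lambda_{wf}(D)$. In particular, $A$ embeds in $A'$. The group $G'$ acts on $A'$, and $\pi$ extends uniquely to a cocycle on the free product $G'$ with $\pi(f)=a$. We obtain a frame $(G',A')$ in $\V$ which contains $(G,A)$, and in which $\lambda_f(d)=\alpha(d)$ and $f\cdot d=\varphi(d)$ for all $d\in D$.

\begin{thm}\label{adjoin}
If $\Delta$ is a forest \textnormal(so it has no loops or multiple edges\textnormal), then $(G',A')$ is semiregular.
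\end{thm}
\begin{proof}
For a subtree $U$ of $\mathcal T$, let $A_U$ be generated by the vertex groups of $U$. If an edge $e$ separates $\mathcal T$ into $U$ and $U'$, then $A'$ is the amalgamated product of $A_U$ and $A_{U'}$ over $A_e$. Hence $A_U\cap A_{U'}=A_e$, for either choice of $\V$.

For a vertex $v=wG$ put $L_v=w\cdot A$, and for an edge $e=w$ put $L_e=wf\cdot D=w\cdot\varphi(D)$. These are left cosets of $A_v$ and $A_e$, and $L_e\subseteq L_v$ whenever $v$ is an endpoint of $e$. So all the sets $L_v$ with $v\in U$ lie in a single left coset $L_U$ of $A_U$. We have $w\cdot L_U=L_{wU}$, and
\begin{equation}\label{separate}
L_U\cap L_{U'}\subseteq L_e\quad\text{whenever $e$ separates the subtrees $U$ and $U'$.}
\end{equation}
Suppose that $w\cdot b=b$, where $1\neq w\in G'$ and $b\in A'$.

Assume first that $w$ fixes no vertex, so that it translates along an axis. There is a finite subtree $U$ with $b\in L_U$, and then $b\in L_{w^nU}$ for all $n\in\Z$. By \eqref{separate}, $b$ lies in $L_e$ for every edge $e$ of the axis. Send each vertex $uG$ of the axis to the orbit of $u^{-1}\cdot b\in A$, and each edge $u$ to $(uf)^{-1}\cdot b\in D$. This is a $w$-invariant morphism from the axis to $\Delta$. Since $\Delta$ is a forest, this periodic path must backtrack, so two consecutive edges $u\neq u'$ have the same image $d$. As $d$ is not a loop, either $u'=ug$ or $u'f=ufg$, with $1\neq g\in G$. Then $g$ fixes $\varphi(d)$ or $d$, a contradiction.

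Thus $w$ fixes a vertex, and we may assume that $w\in G$. For each edge $j$ at the vertex $G$, let $C_j$ be generated by $A$ and the vertex groups beyond $j$. Then $A'$ is the product of the groups $C_j$ amalgamated over $A$, and $G$ permutes the indices $j$ freely.

Let $\V$ be the class of all groups. Since $b\notin A$, it has a reduced form $c_1+\dots+c_k$, with $c_i\in C_{j_i}\setminus A$, and the index $j_1$ is determined by $b$. The first index of $w\cdot b=\pi(w)+\lambda_w(b)$ is $wj_1\neq j_1$, a contradiction.

Let $\V$ be the class of abelian groups. The class of $b$ in $A'/A=\bigoplus_jC_j/A$ is $\lambda_w$-invariant. If $w$ has infinite order, this class is zero. If $w$ has finite order, it is the sum of the $\langle w\rangle$-translates of some element. In both cases it lifts to a $\lambda_w$-invariant element $c\in A'$. Then $w$ fixes $b-c\in A$, a final contradiction.
\end{proof}

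\subsection{The completion}

\begin{thm}\label{completion}
Every semiregular frame $(G,A)$ in $\V$ is contained in a regular frame $(\widehat G,\widehat A)$ in $\V$, its \emph{completion}, to which every morphism from $(G,A)$ to a regular frame in $\V$ extends uniquely. The group $\widehat G$ is the free product of $G$ and a free group, and $\widehat A$ is the free product in $\V$ of the groups $\lambda_w(A)$, for $wG\in\widehat G/G$.
\end{thm}
\begin{proof}
If $a\notin\pi(G)=G\cdot0$, apply Theorem \ref{adjoin} with $D=0$. The graph $\Delta$ has just one edge, which is not a loop. A morphism to a regular frame extends uniquely to $(G',A')$, since $f$ must go to the element whose cocycle value is the image of $a$, and $A'$ is freely generated by the translates of $A$.

Well-order $A$, and perform this step for each element which is not yet a value of the cocycle, taking unions at limit ordinals. Repeat the process for the resulting frame, and so on. The union after $\omega$ rounds has the stated properties.
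\end{proof}

We call a frame in $\V$ \emph{finitely presented} if $G$ is a finitely presented group and $A$ is finitely presented as a group of $\V$ with operator group $G$. In the abelian case, this means that $A$ is a finitely presented $\Z G$-module.

\begin{lem}\label{fp}
The completion of a finitely presented semiregular frame in $\V$ is a finitely presented skew brace \textnormal(resp.\ brace\textnormal).
\end{lem}
\begin{proof}
Take the generators of $G$ and those of $A$. Impose the relations of $G$, written with $\circ$, and the relations of $A$, written with $+$ and $\lambda$. Impose also $g=\pi(g)$ for each generator $g$ of $G$. Two cocycles that agree on generators are equal, so homomorphisms from the resulting object to any skew brace (resp.\ brace) correspond to morphisms from the frame. This is the universal property of the completion.
\end{proof}

\subsection{One-generated skew braces}

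Given a frame $(G,A)$ in $\V$, let $A\langle z\rangle$ be the free product of $A$ and the free group on new letters $\lambda_g(z)$, for $g\in G$. It retracts equivariantly onto $A$, so $(G,A\langle z\rangle)$ is semiregular whenever $(G,A)$ is.

\begin{thm}\label{onegen}
Every countable skew brace $B$ embeds in a one-generated skew brace, which can be taken finitely presented if $B$ is. The same holds for braces.
\end{thm}
\begin{proof}
For the first assertion we may assume that $B$ is infinite. Put $G=(B,\circ)$ and $A=(B,+)\langle z\rangle$. The elements $g\cdot z=\pi(g)+\lambda_g(z)$, for $g\in G$, project onto distinct letters, so they form a basis of a free subgroup of $A$. List them as $z_1,z_2,\dots$.

We now work in $(G,A\langle x\rangle)$. Put $z_0=x$, let $D$ be the free subgroup with basis $z_0,z_1,\dots$, and let $\alpha(z_i)=z_{i+1}$ and $a=x$. The map $\varphi\colon D\to D$ is injective and raises the exponent sum by $1$. Hence the graph on $D$ with edges $d\to\varphi(d)$ is a disjoint union of rays and lines. Since $\varphi(D)\subseteq x+A$, every element of $D\cap A$ is the initial point of a ray.

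Suppose that $g\cdot d=d'$, with $d,d'\in D$ and $g\neq1$. Then
\[
d'\in\langle A,\lambda_g(x)\rangle\cap\langle A,x\rangle=A,
\]
and so $d\in A$ as well. Thus, apart from isolated vertices, $\Delta$ is obtained from the above graph by identifying the initial points of some rays, and it is a forest.

By Theorems \ref{adjoin} and \ref{completion}, $B$ lies in a skew brace (resp.\ brace) in which $\lambda_x^i(x)=z_i$ for all $i$. The sub-skew brace generated by $x$ contains $z$ and $b\circ z$ for every $b\in B$, so it contains $B$.

Finally, let $B=\langle b_1,\dots,b_k\mid R\rangle$ with $R$ finite, and write $b_i=w_i(x)$. The embedding just obtained factors through $\langle x\mid R(w_1(x),\dots,w_k(x))\rangle$, which therefore contains $B$.
\end{proof}

\section{Embeddings in finitely presented objects}

A subgroup $K$ of a group $H$ is \emph{Frattini embedded} if elements of $K$ that are conjugate in $H$ are conjugate in $K$. By the main theorem of \cite{OS}, every finitely generated recursively presented group has a Frattini embedding in a finitely presented group. We first remove the finite generation hypothesis.

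\begin{lem}\label{hull}
Every recursively presented group $K$ has a computable Frattini embedding in a finitely presented group.
\end{lem}
\begin{proof}
We use the construction of \cite{HNN}. Let $k_0=1,k_1,k_2,\dots$ generate $K$, let $F$ be the non-abelian free group on $a,b$, and let $K_1$ be the HNN extension of $K*F$ that conjugates $b^{-i}ab^i$ to $k_ia^{-i}ba^i$ for all $i\geq0$. It is finitely generated and recursively presented. Both associated subgroups map injectively to $F$, so they meet the conjugates of $K$ trivially. Hence a non-trivial element of $K$ fixes just one vertex of the Bass--Serre tree, and an element conjugating it into $K$ lies in $K*F$. As $K$ is a retract of $K*F$, it is Frattini embedded in $K_1$. Now apply \cite{OS} to $K_1$.
\end{proof}

A finitely presented group containing $K$ as in Lemma \ref{hull} will be called a \emph{hull} of $K$.

\subsection{Skew braces}

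\begin{lem}\label{star}
Let $\Gamma$ be a recursively presented group, let $W_1,\dots,W_n$ be recursively enumerable subgroups, and let $C_i$ be a hull of $W_i$. There is a finitely presented group $E$ containing $\Gamma$ and all the $C_i$, with $C_i\cap\Gamma=W_i$, such that $C_i$ and $C_j$ \textnormal($i\neq j$\textnormal) are disjoint in $E$ whenever $W_i$ and $W_j$ are disjoint in $\Gamma$.
\end{lem}
\begin{proof}
Amalgamate each $C_i$ with $\Gamma$ over $W_i$, and let $E$ be a hull of the resulting recursively presented tree product $\Gamma_1$. Suppose that $1\neq c\in C_i$ is conjugate into $C_j$ in $E$. Then this is so in $\Gamma_1$, and $c$ fixes a path in the Bass--Serre tree from a vertex of type $C_i$ to one of type $C_j$. Each edge of the path provides a conjugate of $c$ in some $W_k$; the first lies in $W_i$ and the last in $W_j$. The elements provided by consecutive edges are either conjugate in $\Gamma$, or lie in the same $W_k$ and are conjugate in $C_k$, hence in $W_k$. So $W_i$ and $W_j$ are not disjoint in $\Gamma$.
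\end{proof}

\begin{thm}\label{higskew}
Every recursively presented skew brace embeds in a finitely presented skew brace on one generator.
\end{thm}
\begin{proof}
Let $(G,A)$ be the given skew brace. The group $\Gamma=A\rtimes G$ is recursively presented, and $S$ and $T$ are disjoint recursively enumerable subgroups. Choose hulls $C_S$ and $C_T$ of them, and let $E$ be given by Lemma \ref{star}. Define a frame $(C_T\times C_S,E)$ by
\begin{equation}\label{twosided}
\lambda_{(u,v)}(e)=vev^{-1},\qquad\pi(u,v)=uv^{-1}.
\end{equation}
Its affine action is $e\mapsto uev^{-1}$, which is free because $C_T$ and $C_S$ are disjoint. The frame is finitely presented, since both of its groups are. It contains $(G,A)$, through $g\mapsto(t(g),s(g))$ and $A\leq\Gamma\leq E$. The result follows from Lemma \ref{fp} and Theorem \ref{onegen}.
\end{proof}

\subsection{Braces}

The previous argument destroys the commutativity of the addition, so we replace it by induction of modules. An \emph{augmented $K$-module} is a $\Z K$-module $N$ with a $K$-invariant homomorphism $\varepsilon\colon N\to\Z$ and a chosen element $e$ of $N^1=\varepsilon^{-1}(1)$. Put $N^0=\ker\varepsilon$. Then $(K,N^0)$ is a frame with $\pi(k)=ke-e$, and its affine action is isomorphic to the action of $K$ on $N^1$. For example, a permutation module $\Z[H/G]$ is augmented by the sum of the coefficients, with $e=G$.

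\begin{lem}\label{induce}
Let $G\leq K\leq H$ be groups, with $K$ Frattini embedded in $H$. Let $N$ be an augmented $K$-module such that $G$ acts freely on $N^1$. Extend $\varepsilon$ invariantly to $M=\Z H\otimes_{\Z K}N$, and put
\[
A'=M^0\oplus\Z[H/G]^0,\qquad\pi(h)=(he-e,\ hG-G).
\]
Then $(H,A')$ is a semiregular frame containing $(G,N^0)$. It is finitely presented if the group $H$ and the $\Z K$-module $N$ are finitely presented and $G$ is finitely generated.
\end{lem}
\begin{proof}
We first show that $G$ acts freely on $M^1$. Suppose that $g\in G$ fixes $v=\sum h\otimes v_h\in M^1$, where $h$ runs through a transversal of $H/K$. The support of $v$ is a union of finite $\langle g\rangle$-orbits, and an orbit of length $n$ through $hK$ contributes $n\varepsilon(v_h)$ to $\varepsilon(v)$. The element $h^{-1}g^nh$ lies in $K$ and fixes $v_h$. By hypothesis it equals $c^{-1}g^nc$ for some $c\in K$. So $g^n$ fixes $cv_h$, and
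\[
(1+g+\dots+g^{n-1})\,cv_h
\]
is a $g$-fixed element of $N$ with augmentation $n\varepsilon(v_h)$. Summing over the orbits, we find a $g$-fixed element of $N^1$. Hence $g=1$.

Now let $h\in H$ have a fixed point in $A'$, so that it fixes some $v\in M^1$ and some $u\in\Z[H/G]^1$. The lengths of the $\langle h\rangle$-orbits in the support of $u$ have greatest common divisor $1$. For each such length $n$, the element $h^n$ is conjugate into $G$ and fixes $v$, so $h^n=1$. Therefore $h=1$, and the frame is semiregular. It contains $(G,N^0)$ because $N$ embeds in $M$ and the second coordinate of $\pi$ vanishes on $G$.

Under the last hypotheses, $M$ and $\Z[H/G]$ are finitely presented $\Z H$-modules, and the trivial module $\Z$ is of type $\mathrm{FP}_2$. The kernel of an epimorphism from a finitely presented module onto a module of type $\mathrm{FP}_2$ is finitely presented \cite[Proposition 1.4]{Bieri}. So $A'$ is finitely presented.
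\end{proof}

\begin{thm}\label{higbrace}
Every recursively presented brace embeds in a finitely presented brace on one generator.
\end{thm}
\begin{proof}
Let $(G_0,A_0)$ be the given brace. Make $A_0\oplus\Z e$ an augmented $G_0$-module by $ge=e+\pi(g)$. Apply Lemma \ref{induce} to this module, with $G_0$ as both of the smaller groups and a hull $G$ of $G_0$ as the largest one. We obtain a recursively presented semiregular frame over $G$. Its submodule $A$ generated by $\pi(G)$ contains $A_0=\pi(G_0)$, and it is finitely generated because $G$ is. Thus the brace lies in a recursively presented semiregular frame $(G,A)$ such that $A\rtimes G$ is a finitely generated group.

The next step places the whole addition table of $A$ in a single orbit of relations. Let $K=(A\oplus A)\rtimes G$ act on $N=A\oplus\Z e\oplus\Z e'$ by
\[
(a,b,g)\colon\quad c\mapsto\lambda_g(c)\ \ (c\in A),\qquad e\mapsto e+a,\qquad e'\mapsto e'+b .
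\]
The orbits of $e$, $e'$ and $e+e'$ are their cosets modulo $A$, and the three stabilizers are isomorphic to $A\rtimes G$. So the permutation module on the union of these orbits is finitely presented. Write $u_a,v_a,w_a$ for its basis elements corresponding to $e+a$, $e'+a$, $e+e'+a$. Let $N'$ be its quotient by the single module relation $u_0+v_0=w_0$. As an abelian group, $N'$ is defined by
\[
u_a+v_b=w_{a+b}\qquad(a,b\in A).
\]
These relations give $u_a-u_0=v_a-v_0=w_a-w_0$, and show that this common value $\delta(a)$ is additive in $a$. Hence $a\mapsto\delta(a)$, $e\mapsto u_0$, $e'\mapsto v_0$ is inverse to the natural map $N'\to N$. Therefore $N$ is a finitely presented $\Z K$-module.

Let $\varepsilon\colon N\to\Z$ be the coefficient of $e$, and embed $G$ in $K$ by $g\mapsto(\pi(g),0,g)$. Then $g(e+c+ne')=e+g\cdot c+ne'$. So $G$ acts freely on $N^1$, and $(G,N^0)$ contains $(G,A)$. The group $K$ is recursively presented, so it has a hull $H$. By Lemma \ref{induce}, $(G,A)$ lies in a finitely presented semiregular frame with abelian additive group. We conclude by Lemma \ref{fp} and Theorem \ref{onegen}.
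\end{proof}

\subsection{Solutions}

\begin{thm}\label{higsol}
Every finitely generated recursively presented solution $Y$ embeds in a finitely presented solution.
\end{thm}
\begin{proof}
Regard $Y$ as a crossed set over $G(Y)$. The group $\Gamma$ is recursively presented and acts computably on $Y$. Since $Y$ is finitely generated, there are finitely many orbits. Let $y_1,\dots,y_k$ represent them, let $P_i$ be the stabilizer of $y_i$, and put $m_i=m(y_i)$. The subgroup $P_i$ is recursively enumerable and centralizes $m_i$.

\smallskip

\noindent\emph{Step 1: finitely generated stabilizers.}
There is a homomorphism $\Gamma\to\Z$ which kills $S$ and sends every $m(y)$ to $1$. Hence $W_i=\langle P_i,m_i\rangle$ splits as $W_i^0\times\langle m_i\rangle$, where $W_i^0$ is its intersection with the kernel. Let $H_i$ be a hull of $W_i^0$, and put
\[
C_i=H_i\times\Z\times(W_i/P_i),\qquad Q_i=H_i\times\Z\times1 .
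\]
Embed $W_i$ in $C_i$ by means of the splitting and the projection onto the cyclic group $W_i/P_i$. Then $C_i$ is a hull of $W_i$, the element $m_i$ is central in $C_i$, and $Q_i$ is a finitely generated subgroup with $Q_i\cap W_i=P_i$. Apply Lemma \ref{star} to $S,T,W_1,\dots,W_k$. We obtain a finitely presented group $E=\langle e_1,\dots,e_l\rangle$ in which $Q_i\cap\Gamma=P_i$, and a semiregular frame $(C_T\times C_S,E)$ as in \eqref{twosided}.

\smallskip

\noindent\emph{Step 2: a finitely presented rack.}
Let $R$ be the $E$-set which is the disjoint union of the orbits $Ey_i=E/Q_i$ and of free orbits $Ez_1,\dots,Ez_l$. It contains the $\Gamma$-set $Y$. Extend $m$ to an equivariant map $m\colon R\to E$ with $m(z_j)=e_j$. Then $R$ is a rack under $\sigma_y(x)=m(y)^{-1}x$.

This rack is finitely presented on the elements $y_i$ and $z_j$. Indeed, let a word in the $e_j$ act through $e_j\mapsto\sigma_{z_j}^{-1}$, and impose the following finitely many relations:
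\begin{itemize}
\item each relator of $E$ fixes each generator of the rack;
\item a word representing $m_i$ acts as $\sigma_{y_i}^{-1}$ on each generator;
\item words representing generators of $Q_i$ fix $y_i$.
\end{itemize}
An automorphism is determined by its values on generators. So $E$ acts on the rack $R'$ thus defined, and its image contains every $\sigma_y$. Hence $R'$ is the union of the $E$-orbits of the generators. It is therefore a quotient of the $E$-set $R$, and the natural map $R'\to R$ is bijective.

If $(u,v)\in C_T\times C_S$ acts on $R$ as $v$, then $R$ is a crossed set over our frame. Inducing it to the semidirect product of the completion, we get a crossed set $\widehat R\supseteq R$ over a skew brace. By Lemma \ref{crossed}, $\widehat R$ is a solution. It contains $Y$ as a subsolution and $R$ as a subrack.

\smallskip

\noindent\emph{Step 3: finitely many relations for $\lambda$.}
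Let $\widetilde E=\langle R\mid x+y=y+\sigma_y(x)\rangle$. This group is finitely generated, and $m$ extends to an epimorphism $\widetilde E\to E$. The kernel acts trivially on $R$, so it is central. As $E$ is finitely presented, the kernel is finitely generated. The group $C_S$ acts on $R$, hence on $\widetilde E$, and
\[
K=\{(a,v)\in\widetilde E\rtimes C_S\mid m(a)v\in C_T\}
\]
is an extension of this kernel by $C_T\times C_S$. Thus $K$ is finitely generated. It contains $(x,s[x])$ for every $x\in Y$, because $m(x)s[x]=t[x]$.

Let $Z$ be the solution with the generators and relations of the rack $R$, together with the relations
\begin{equation}\label{lambdarel}
\lambda_a(z)=vz,
\end{equation}
where $(a,v)$ runs through generators of $K$ and $z$ through the generators of $R$. Here $a$ is written as an additive word in the generators, and acts as an element of the structure skew brace of the free solution on them. So $Z$ is finitely presented. There is a morphism of racks $\psi\colon R\to Z$, and it induces a homomorphism $\psi\colon\widetilde E\to(G(Z),+)$.

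The pairs $(a,v)$ such that $\lambda_{\psi(a)}\psi=\psi v$ form a subgroup of $\widetilde E\rtimes C_S$, because for such a pair $\psi(a+vb)=\psi(a)\circ\psi(b)$ for all $b\in\widetilde E$. Both $\lambda_{\psi(a)}\psi$ and $\psi v$ are morphisms of racks, so by \eqref{lambdarel} this subgroup contains $K$. It follows that $\lambda_{\psi(x)}(\psi(y))=\psi(\lambda_x(y))$ for all $x,y\in Y$. Since $\psi$ also preserves $\sigma$, its restriction to $Y$ is a morphism of solutions.

Finally, the relations \eqref{lambdarel} hold in $\widehat R$: if $u=m(a)v$, then $m(a)=\pi(u,v)$, and $(u,v)$ acts on $R$ as $v$. So the inclusion $Y\to\widehat R$ factors through $\psi$, which is therefore injective on $Y$.
\end{proof}

\subsection{Involutive solutions}

Here the additive group of the structure brace is a permutation module. This imposes a finiteness condition which has no counterpart in the previous three cases.

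\begin{lem}\label{obstruction}
Let $Z$ be a finitely presented involutive solution and let $y\in Z$. There is an algorithm which, given a term representing an element $z$ with $\lambda_z^{-1}(y)=\lambda_y^{-1}(y)$, decides whether $z=y$.
\end{lem}
\begin{proof}
Let $G=(G(Z),\circ)$. We first show that the stabilizer $G_y$ is finitely generated. Let $X$ be the finite generating set of $Z$, and let $F$ be the free involutive solution on $X$. The orbits of the elements of $X$ under $G(F)$ form a subsolution, so they exhaust $F$. Hence the defining relations of $Z$ have the form $\lambda_g(x)=\lambda_{g'}(x')$, with $x,x'\in X$. Let $Z'$ be the $G$-set generated by $X$ subject to these finitely many relations. Through $Z'\to Z\to G(Z)$, it is a crossed set over $G(Z)$ on which the additive group acts trivially. By Lemma \ref{crossed}, it is an involutive solution, and the natural morphism $F\to Z'$ is equivariant. This morphism is therefore onto and factors through $Z$. Thus $Z'=Z$. So $Z$ is a finitely presented $G$-set, and its stabilizers are finitely generated.

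Let $\Omega$ be the set of orbits of $G_y$ on $Z$. Composing $\pi\colon G\to\Z[Z]$ with the projection onto $\Z[\Omega]$, we get a homomorphism $\theta\colon G_y\to\Z[\Omega]$. Its image is finitely generated, so it is supported on finitely many orbits. Let $O_1,\dots,O_n$ be those which differ from $\{y\}$. Their union is recursively enumerable, since $G_y$ is finitely generated and equality in $Z$ is recursively enumerable.

For $z$ as in the statement, $z\circ\bar y$ lies in $G_y$, and
\[
\pi(z\circ\bar y)=z-\lambda_z\lambda_y^{-1}(y)=z-y .
\]
Hence either $z=y$ or $z\in O_1\cup\dots\cup O_n$, and not both. Searching for proofs of the two alternatives in parallel decides which of them holds.
\end{proof}

\begin{thm}\label{nohig}
There is a one-generated recursively presented involutive solution of multipermutation level $2$ which embeds in no finitely presented involutive solution.
\end{thm}
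\begin{proof}
Let $I\subseteq\Z$ be a recursively enumerable, non-recursive set containing $0$. Let $C$ be the abelian group with generators $c_n$ ($n\in\Z$) and relations $c_n=0$ ($n\in I$). The solution $Y(C)$ of Example \ref{leveltwo} is recursively presented and generated by $y=(0,0)$. The elements $z_n=(c_n,0)=\lambda_y\lambda_{y_n}^{-1}(y)$ are given by terms computable from $n$, and they satisfy $\lambda_{z_n}^{-1}(y)=\lambda_y^{-1}(y)$. Moreover, $z_n=y$ if and only if $n\in I$. By Lemma \ref{obstruction}, an embedding of $Y(C)$ in a finitely presented involutive solution would make $I$ recursive.
\end{proof}

We have not been able to determine which involutive solutions do embed.

\begin{question}
Does every finitely generated involutive solution with a solvable Word Problem embed in a finitely presented involutive solution?
\end{question}

\section{Consequences for decision problems}\label{secword}

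Everything in this section holds, with the same proof, if ``skew brace'' is replaced throughout by ``brace''.

\begin{cor}\label{universal}
There is a finitely presented skew brace $U$ on one generator which contains every recursively presented skew brace. Its Word Problem is unsolvable.
\end{cor}
\begin{proof}
List all finite presentations. The restricted direct product of the skew braces they define is recursively presented, so Theorem A embeds it in some $U$ as required. By Theorem A again, $U$ contains every recursively presented skew brace.

Let $Q$ be a finitely presented group with unsolvable Word Problem. It acts freely on $(\Z Q)^1$, so $(Q,(\Z Q)^0)$ is a finitely presented semiregular frame with abelian additive group. Its completion is a finitely presented brace. Hence $Q$ embeds in $(U,\circ)$.
\end{proof}

For elements $b,c$ of a skew brace $B$, let $B(b,c)$ be obtained from $B$ by adjoining generators $h,z$ and the relations
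\[
\lambda_{z_3}(d_0)=z_0,\qquad\lambda_{z_3}(d_1)=h+z_1,\qquad\lambda_{z_3}(d_2)=c+z_2,
\]
where $z_i=\lambda_h^i(z)$ and $d_i=\lambda_h^i(b*z)$. The ideal of $B(b,c)$ generated by $b$ contains the $d_i$, and so it contains $z$, $h$ and $c$.

\begin{lem}\label{gadget}
If $b\neq0$, then $B$ embeds in $B(b,c)$.
\end{lem}
\begin{proof}
Let $(G,A)$ be the direct product of $B$ and the trivial brace on an infinite cyclic group $\langle h\rangle$. We work in $(G,A\langle z\rangle)$. The elements $d_0,d_1,d_2$ involve six distinct letters, so they are a basis of a free subgroup $D$. Let $\alpha$ send them to $z_0$, $h+z_1$, $c+z_2$. This map is injective, because the images project onto distinct letters. Take $a=z_3$.

As $D$ projects to $0$ in $A$, its elements lie in distinct orbits. Consider the homomorphism $A\langle z\rangle\to\Z[\xi^{\pm1}]$ that kills $A$ and sends $\lambda_{b'}(z_i)$ to $\xi^i$, for $b'\in B$ and $i\in\Z$. It vanishes on $G\cdot D$, whereas the image of every element of $\varphi(D)$ has coefficient $1$ at $\xi^3$. So the initial vertex of every edge of $\Delta$ has valency one, and $\Delta$ is a forest. By Theorems \ref{adjoin} and \ref{completion}, the three relations hold in a skew brace containing $B$.
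\end{proof}

\begin{thm}
A finitely generated skew brace $B$ has a solvable Word Problem if and only if it embeds in a finitely presented skew brace $P$ all of whose proper ideals meet $B$ trivially.
\end{thm}
\begin{proof}
Given $P$, an element $b$ of a non-zero $B$ is non-zero exactly when the relation $b=0$ makes $P$ zero. So both $b=0$ and $b\neq0$ are recursively enumerable conditions.

Conversely, assume that the Word Problem is solvable. We may suppose that there is $0\neq c\in B$. For each word $b$ that is non-zero in $B$, adjoin a separate copy of the generators and relations of $B(b,c)$. The result $B'$ is recursively presented, and it contains $B$ by repeated use of Lemma \ref{gadget}. Embed $B'$ in $U=\langle x\rangle$, and let $P=U(c,x)$. An ideal of $P$ containing a non-zero element of $B$ contains $c$, and hence all three generators of $P$.
\end{proof}

\begin{cor}
Let $\mathcal P$ be an isomorphism-invariant property which holds for the zero skew brace, passes to sub-skew braces, and fails for some finitely presented skew brace. No algorithm decides whether a finitely presented skew brace has $\mathcal P$.
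\end{cor}
\begin{proof}
The skew brace $U=\langle x\rangle$ does not have $\mathcal P$. For $b\in U$, the skew brace $U(b,x)$ is zero if $b=0$, and contains $U$ otherwise. Now apply Corollary \ref{universal}.
\end{proof}

\section{Free solutions and Conjecture \texorpdfstring{$(\star)$}{(*)}}

We finish by applying the completion to the simplest frame. Let $X$ be a non-empty set, and let $B=(G,A)$ be the completion in $\V$ of $(1,\Fg(X))$. By Theorem \ref{completion}, $B$ is the free skew brace (resp.\ brace) on $X$, the group $G$ is free, and $A$ is free in $\V$ on the letters $\lambda_g(x)$, for $g\in G$ and $x\in X$. As before, $\Gamma=A\rtimes G$.

\begin{thm}\label{freesol}
\textnormal{(1)} If $\V$ is the class of all groups, then the crossed set $\Gamma\times X$, with $m(\gamma,x)=\gamma x\gamma^{-1}$, is the free solution on $X$. It does not embed in its structure skew brace under the canonical map.

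\textnormal{(2)} If $\V$ is the class of abelian groups, then $\{\lambda_g(x)\mid g\in G,\ x\in X\}$ is the free involutive solution on $X$.
\end{thm}
\begin{proof}
(1) A map from $X$ to a solution $W$ gives a homomorphism $B\to G(W)$, and so an action of $\Gamma$ on $W$. Its equivariant extension $\Gamma\times X\to W$ is compatible with $m$, so it is a morphism of solutions. For uniqueness, let $Z$ be the subsolution generated by $X$. The image of $G(Z)\to B$ contains $X$, so it is $B$. By Lemma \ref{crossed}, $Z$ is $\Gamma$-invariant, and hence $Z=\Gamma\times X$.

Since $\Gamma$ acts freely, $\sigma_y(y)=m(y)^{-1}y$ differs from $y$. The relation $y+y=y+\sigma_y(y)$ identifies these elements in the structure skew brace.

(2) The proof is the same, because for involutive $W$ the additive group of $G(W)$ is abelian and acts trivially on $W$.
\end{proof}

\begin{lem}\label{resfin}
The intersection $J$ of the ideals of finite index in $B$ is zero.
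\end{lem}
\begin{proof}
We first claim that every element of $J$ vanishes under the map
\[
\eta\colon A=\Fg(G\times X)\to\Fg(G/J\times X).
\]
If $\eta(b)\neq0$, then $b$ has a non-zero image in $C=\Fg(Q\times X)$ for some finite quotient $Q=B/I$. The projection $A\to(Q,+)$ factors equivariantly through $C$. As $C$ is residually finite, it has a $Q$-invariant normal subgroup of finite index which lies in the kernel of $C\to Q$ and avoids the image of $b$. Its preimage $N$ in $A$ is normal, $\lambda$-invariant and contained in $I$. Since $I$ acts trivially on $C$, we have $N*B\subseteq N$. So $N$ is an ideal of finite index with $b\notin N$, and the claim is proved.

We now show, by transfinite induction along the proof of Theorem \ref{completion}, that $J$ meets every stage of $G$ trivially. Let $(H,\Fg(H\times X))$ be a stage with $J\cap H=1$, and let $f$ be the next letter, with $\pi(f)=a\notin\pi(H)$. Suppose that $J$ contains a reduced word
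\[
w=h_0f^{\epsilon_1}h_1\cdots f^{\epsilon_k}h_k\qquad(h_i\in H,\ \epsilon_i=\pm1),
\]
with $k\geq1$ minimal. If $k=1$, then $a-\pi(h)\in J$ for some $h\in H$. This is impossible, since $\eta$ is injective on $\Fg(H\times X)$.

Let $k\geq2$, and put $w_0=1$ and $w_i=h_0f^{\epsilon_1}\cdots h_{i-1}f^{\epsilon_i}$. Expanding the cocycle gives
\[
\pi(w)=\lambda_{w_0}(a_0)+\dots+\lambda_{w_k}(a_k),\qquad a_i\in\Fg(H\times X).
\]
Here $a_1=-p+h_1\cdot p'$, where $p=a$ if $\epsilon_1=-1$, $p'=a$ if $\epsilon_2=1$, and $p$, $p'$ are $0$ otherwise. If $p\neq p'$, these points lie in different $H$-orbits. If $p=p'$, then $h_1\neq1$. In both cases $a_1\neq0$. By the minimality of $k$, an element of $w_1H$ is congruent modulo $J$ to no other element of $w_0H\cup\dots\cup w_kH$. So deleting the other letters from $\eta(\pi(w))$ leaves a copy of $a_1$, contrary to the claim.
\end{proof}

\begin{thm}\label{startrue}
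A law which holds in all finite solutions holds in all solutions. A law which holds in all finite involutive solutions holds in all involutive solutions.
\end{thm}
\begin{proof}
It suffices to separate the points of the free objects on a finite set $X$ by morphisms to finite ones. For an ideal $I$ of finite index in $B$, let $\Gamma_I$ be the semidirect product associated with $B/I$. Then $\Gamma_I\times X$ is a finite crossed set over $B/I$, and $\Gamma\times X\to\Gamma_I\times X$ is a morphism of solutions. These morphisms separate points by Lemma \ref{resfin}. The free involutive solution lies in the free brace, so its points are separated in finite braces.
\end{proof}

In an involutive solution, the diagonal map $q(x)=\lambda_x^{-1}(x)$ is bijective \cite{Rump05}. Put $\delta_x=\lambda_x\lambda_{q(x)}^{-1}$. The first law in the next statement says that the multipermutation level is at most $2$.

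\begin{thm}\label{starfalse}
Let $\mathcal E$ be the class of involutive solutions satisfying
\[
\lambda_{\lambda_x(z)}=\lambda_{\lambda_y(z)},\qquad\delta_{q(x)}^2=\delta_x,\qquad\delta_x(q(x))=q(x).
\]
The law $\delta_x(x)=x$ holds in every finite member of $\mathcal E$, but not in every member.
\end{thm}
\begin{proof}
In a finite member, $q$ has finite order $n$. The second law gives $\delta_{q(x)}=\delta_{q^n(x)}^{2^{n-1}}=\delta_x^{2^{n-1}}$. By the third law, $\delta_{q(x)}$ fixes $q(x)$. As $q$ is onto, $\delta_x(x)=x$ for all $x$.

Now take $C=\Z[\tfrac12]/\Z$ and $c_n=2^n$ in Example \ref{leveltwo}. Then $q(a,i)=(a,i+1)$ and
\[
\delta_{(a,i)}(b,j)=(b-2^{\,j-i-1},\,j).
\]
Hence $Y(C)$ lies in $\mathcal E$, while $\delta_{(a,i)}(a,i)=(a-\tfrac12,i)\neq(a,i)$.
\end{proof}

\end{document}
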